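\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Pone}{\mathbb{P}^1}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OS}{\mathcal{O}_S}
\newcommand{\hh}{\hat{h}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}

\title[Uniform Bounds over Fields of Large Discriminant]{Uniform Bounds for Integral and Preperiodic Points over Fields of Large Discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

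\begin{document}

\begin{abstract}
Let $\varphi$ be a rational function of degree at least two over a number field. We show that a long orbit of small canonical height forces the invariant field of $\varphi$ (for a general map, its field of moduli) to have small discriminant. The estimate is effective, does not involve the primes of bad reduction, and is uniform in the degree of the field. We then apply it to maps whose invariant field has discriminant at least a fixed power of their multiplicative height. For these maps we prove, unconditionally, Silverman's uniformity conjecture for integral points in orbits, the Morton--Silverman conjecture, and the dynamical Lang conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Fix a rational function $\varphi$ of degree $r\geq2$ over a number field $K$, and a finite set $S$ of places of $K$ that includes every archimedean place. Write $\OS$ for the ring of algebraic numbers that are integral away from $S$. The study of integral points in orbits begins with the following analogue of Siegel's theorem \cite{Sil93}:

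\begin{thm}[Silverman]
Unless $\varphi^2$ is a polynomial, every forward orbit $\Orb_\varphi(P)$ meets $\OS$ in a finite set.
\end{thm}

Gunther and Hindes \cite{GH} proved that the size of this set stays bounded as $P$ runs over all points of bounded degree. Their bound depends on $\varphi$, in part through the least positive value of the canonical height $\hh_\varphi$. Some dependence is unavoidable, since rescaling the coordinate clears any finite set of denominators. To exclude this, call $\varphi$ \emph{minimal outside $S$} if no conjugation by $\PGL_2(K)$ lowers the valuation of its resultant at a place outside $S$. Three well-known conjectures then predict uniformity in $\varphi$.

\begin{enumerate}
\item[(A)] For minimal maps with $\varphi^2$ not a polynomial, the number of integral points in a wandering orbit is bounded independently of $\varphi$ (Silverman \cite[Conjecture 3.47]{SilBook}, stated there over $\QQ$; see also \cite{BM}).
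\item[(B)] The number of preperiodic points in $\Pone(K)$ is bounded in terms of $r$ and $[K:\QQ]$ (Morton--Silverman \cite{MS}).
\item[(C)] The positive values of $\hh_\varphi$ on $\Pone(K)$ are at least a constant times the size of $\varphi$, as measured by its moduli height and minimal resultant (the dynamical Lang conjecture \cite[Conjecture 4.98]{SilBook}).
\end{enumerate}

The known unconditional bounds for general maps grow with the number of bad places; see \cite{Ben,CP,Yap}. Zhang \cite{Zha} recently bounded the number of $K$-rational preperiodic points of $z^r+c$ for $r\geq4$ and fixed $K$. For polynomials, Looper \cite{Loo} obtained uniform boundedness and a version of (C) from a consequence of Vojta's conjecture. (A proof of Vojta's conjecture has been announced by Alp\"oge, as reported in \cite{Ann}. We make no use of it.)

In this paper we obtain uniformity from a different source, namely ramification in the field of definition. One can create ramification artificially, by conjugating $\varphi$ or by replacing $P$ with a preimage, so we first need a field that is insensitive to such changes. A \emph{relation} between two maps $\varphi$ and $\psi$ is an irreducible curve in $\Pone\times\Pone$, neither horizontal nor vertical, that is preperiodic under $\varphi\times\psi$. Define the \emph{invariant fields}
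\begin{align*}
k(\varphi)&=\text{fixed field of }\{\sigma \mid \text{there is a relation between $\varphi$ and $\varphi^\sigma$}\},\\
k(\varphi,P)&=\text{fixed field of }\{\sigma \mid \text{some relation between $\varphi$ and $\varphi^\sigma$ contains }(P,\sigma P)\},
\end{align*}
where $\sigma$ ranges over $\Gal(\Qbar/\QQ)$. The diagonal is a relation between $\varphi$ and itself, so $k(\varphi)\subseteq k(\varphi,P)\subseteq K(P)$. For all quadratic polynomials, and for all maps in a dense Zariski open set, $k(\varphi)$ is just the field of moduli (Proposition \ref{fields}).

Let $h(\varphi)$ be the absolute logarithmic height of the coefficient vector of $\varphi$. For a number field $k$, let $\delta(k)=[k:\QQ]^{-1}\log|\disc k|$. Our main result is the following; on a first reading one may take $K_0=\QQ$.

\begin{thm}\label{main}
For each $r\geq2$ there is an effectively computable $C=C(r)$ with the following property. Let $K_0\subseteq K$ be number fields, let $H\geq1$ and $\Theta\geq2$, and let $\varphi\in K(z)$ be a map of degree $r$ that is conjugate over $\Qbar$ to a map of height at most $H$. For a subfield $k\subseteq K$, consider the condition
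\begin{equation}\label{large}
\delta(kK_0)-\delta(K_0)\geq\frac{[K:K_0]\,H}{\Theta}.
\end{equation}
\begin{enumerate}
\item[(a)] If $P\in\Pone(K)$ and $k(\varphi,P)$ satisfies \eqref{large}, then
\[\#\{Q\in\Orb_\varphi(P)\mid\hh_\varphi(Q)\leq H\}\leq C(\Theta\log\Theta)^3.\]
In particular, either $P$ is preperiodic or $\hh_\varphi(P)\geq r^{-C(\Theta\log\Theta)^3}H$.
\item[(b)] If $k(\varphi)$ satisfies \eqref{large}, then $\varphi$ has at most $\exp(C\Theta\log\Theta)$ preperiodic points in $\Pone(K)$.
\end{enumerate}
\end{thm}

\begin{rmk}
The classical inequality between heights and discriminants \cite{Sil84} also bounds $\hh_\varphi(P)$ from below, but with an error that is a multiple of $H$. It therefore applies only when $\Theta$ is smaller than a certain constant, whereas Theorem \ref{main} allows $\Theta$ to be arbitrarily large.
\end{rmk}

Taking $K_0=\QQ$ and $\Theta=\max\{2,d^2/\epsilon\}$ gives the following case of (B) and (C).

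\begin{cor}\label{bounded}
Given $r$, $d$ and $\epsilon>0$, there are $N$ and $c>0$ with the following property. Let $\varphi\in K(z)$ and $H$ be as in Theorem \ref{main}, with $[K:\QQ]\leq d$ and $\log|\disc k(\varphi)|\geq\epsilon H$. Then $\Pone(K)$ contains at most $N$ preperiodic points, and $\hh_\varphi(P)\geq cH$ for all other $P\in\Pone(K)$.
\end{cor}

We now return to integral points. Under the same kind of hypothesis we prove (A), in the setting of \cite{GH} where the starting point varies over fields of bounded degree.

\begin{thm}\label{integral}
Given $r$, $d$, $s$ and $\epsilon>0$, there is a constant $N=N(r,d,s,\epsilon)$ with the following property. Let $\varphi\in K(z)$ have degree $r$ and be minimal outside $S$, where $\#S\leq s$. Suppose that $\varphi^2$ is not a polynomial, and that $\varphi$ is conjugate over $K$ to a map of height at most $H$, where $H\geq1$. Then
\[\#(\Orb_\varphi(P)\cap\OS)\leq N\]
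for every $P\in\Pone(\Qbar)$ with $[K(P):\QQ]\leq d$ and $\log|\disc k(\varphi,P)|\geq\epsilon H$.
\end{thm}

We stress that these results do not settle (A), (B) or (C) in full. They give no uniform bound for maps of growing height with points in one fixed field, and they say nothing when $\varphi$ and $P$ are both defined over $\QQ$. On the other hand, where Theorem \ref{main} applies it gives more than (B) predicts, because its bounds need not grow with $[K:\QQ]$. For example:

\begin{cor}\label{quadratic}
For each $\epsilon>0$ there is $N(\epsilon)$ with the following property. If $c$ is an algebraic number of any degree $d$ and
\begin{equation}\label{quadhyp}
\log|\disc\QQ(c)|\geq\epsilon d^2\max\{1,h(c)\},
\end{equation}
then $z^2+c$ has at most $N(\epsilon)$ preperiodic points in $\QQ(c)$. For fixed $d\geq2$ and $\epsilon=d^{-2}$, the numbers satisfying \eqref{quadhyp} have density one among those of degree $d$, ordered by height.
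\end{cor}

To prove Theorem \ref{main}, we choose a Galois automorphism $\sigma$ that accounts for its share of the discriminant, and form an interpolation determinant at pairs $(x,\sigma x)$ with $x$ of small height. The main step is to show that this determinant is very small at every prime where $\sigma$ lies in inertia, whether the reduction there is good or bad. By the product formula it then vanishes. So the pairs lie on a curve of low degree, and a long orbit on that curve produces a relation.

Determinants in a basis built from iterates are due to Baker and Rumely \cite{BR} and Baker \cite{Bak}, and were developed in higher dimension by Looper \cite{Loo2}. The comparison of a point with its conjugate under inertia is familiar from height bounds in abelian extensions \cite{AD}. Theorem \ref{main} may also be viewed as an arithmetic relative of the gonality bounds in \cite{DP,JX}. For Theorem \ref{integral} we need in addition the quantitative theorem of Hsia and Silverman \cite{HS}.

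\section{Notation and Previous Results}

Unless we say otherwise, all constants depend only on $r$. The unnumbered constant $C$ may change from line to line.

For a place $w$ of a number field $L$, let $|\cdot|_w$ extend the usual real or $p$-adic absolute value, and put $n_w=[L_w:\QQ_w]/[L:\QQ]$. We embed $L$ accordingly in $\Omega=\CC$ or $\Omega=\Qbar_p$. In the second case $\OO$ denotes the valuation ring of $\Omega$. We write $\|\cdot\|$ for the largest absolute value of a coordinate of a vector, or of a coefficient of a tuple of forms. Capital letters $X,Y\in\Omega^2$ denote lifts of points $x,y\in\Pone(\Omega)$, and $X\wedge Y$ is their determinant.

Let $\varphi\in\Omega(z)$ have degree $r$. Choose a homogeneous lift $F=(F_0,F_1)$ with $\Res(F)=1$; it is unique up to a root of unity. Let $F^j=(F^j_0,F^j_1)$ be its $j$th iterate. Put
\[R(\varphi)=\begin{cases}2r\log\|F\|&\text{if }\Omega=\Qbar_p,\\ 1+2r\log^+\|F\|&\text{if }\Omega=\CC,\end{cases}
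\qquad \Gamma_\varphi(X)=\lim_{j\to\infty}r^{-j}\log\|F^j(X)\|,\]
and
\[g_\varphi(x,y)=\Gamma_\varphi(X)+\Gamma_\varphi(Y)-\log|X\wedge Y|.\]
We add a subscript $w$ when the place varies. At a finite place, $R(\varphi)\geq0$ is $-\log$ of the absolute value of the resultant of a lift of norm one. Thus minimality outside $S$ means that $R_v(\varphi)\leq R_v(\psi)$ for all $v\notin S$ and all $\PGL_2(K)$-conjugates $\psi$ of $\varphi$.

The next lemma collects standard facts; compare \cite[\S5.9]{SilBook} and \cite{BR}.

\begin{lem}\label{standard}
\leavevmode
\begin{enumerate}
\item[(a)] There is $C_0\geq1$ such that $\big|r^j\Gamma_\varphi(X)-\log\|F^j(X)\|\big|\leq C_0R(\varphi)$ for all $j\geq0$ and $X\neq0$.
\item[(b)] If $A\in\SL_2(\Omega)$ and $\psi=A^{-1}\varphi A$, then $\Gamma_\psi(X)=\Gamma_\varphi(AX)$ and $g_\psi(x,y)=g_\varphi(Ax,Ay)$.
\item[(c)] If $\varphi$, $X$, $Y$ are defined over $L$ and $x\neq y$, then
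\[\sum_wn_w\Gamma_{\varphi,w}(X)=\hh_\varphi(x),\qquad \sum_wn_wg_{\varphi,w}(x,y)=\hh_\varphi(x)+\hh_\varphi(y),\]
and $\sum_wn_wR_w(\varphi)\leq C(1+h(\varphi))$.
\end{enumerate}
\end{lem}

\begin{proof}
Elimination expresses $\Res(F)X_0^{2r-1}$ and $\Res(F)X_1^{2r-1}$ as combinations of $F_0$ and $F_1$. This gives $\big|\log\|F(X)\|-r\log\|X\|\big|\leq CR(\varphi)$. A telescoping sum proves (a) for $j=0$, and the general case follows from $\Gamma_\varphi\circ F=r\Gamma_\varphi$. Part (b) holds because $A^{-1}\circ F\circ A$ has resultant one.

For (c), fix a lift over $L$, with resultant $\rho$. The escape rates of this lift sum to $\hh_\varphi$. They differ from the $\Gamma_{\varphi,w}$ by $\log|\rho|_w/(2r(r-1))$, so both identities follow from the product formula. So does the last estimate, since over $\CC$ the condition $\Res(F)=1$ bounds $\|F\|$ from below.
\end{proof}

Next we distribute the discriminant among Galois conjugates. Let $L\supseteq K$ be Galois over $\QQ$, and let $\sigma:K\to L$ be an embedding other than the inclusion. For finite places $w$ of $L$, put
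\[\iota_w(\sigma)=-\log\max_{a\in\OO_K}|a-\sigma a|_w\geq0,\qquad I(\sigma)=\sum_{w\nmid\infty}n_w\iota_w(\sigma).\]
The number $I(\sigma)$ does not depend on $L$. If $\iota_w(\sigma)>0$, then $\sigma$ and the inclusion induce the same prime of $K$. In that case $\sigma$ is the restriction of some $\tau\in\Gal(\Qbar_p/\QQ_p)$, and $|a-\tau a|_w\leq e^{-\iota_w(\sigma)}$ for all $a\in K\cap\OO$.

\begin{lem}\label{different}
If $K_0\subseteq k\subseteq K$, then $\delta(k)-\delta(K_0)=\sum_\sigma I(\sigma)$, summed over the $K_0$-embeddings of $K$ that are not the identity on $k$.
\end{lem}

\begin{proof}
At a finite place, the completed ring of integers of $K$ is generated over that of $K_0$ by one element $\theta$. The local different is generated by $\prod(\theta-\sigma\theta)$, taken over the nontrivial local embeddings \cite[III, \S6]{Ser}. These embeddings have $\iota_w(\sigma)=-\log|\theta-\sigma\theta|_w$, and all others have $\iota_w(\sigma)=0$. Summing over $w$ shows that $\delta(K)-\delta(K_0)$ is the sum of $I(\sigma)$ over all nontrivial $K_0$-embeddings. Now subtract the same formula for $K/k$.
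\end{proof}

Finally, we recall the main result of \cite{HS}, in the form given in the introduction to that paper. A point is \emph{exceptional} for $\psi$ if it is a totally ramified fixed point of $\psi^2$.

\begin{thm}[Hsia--Silverman]\label{hs}
Let $\psi\in L(z)$ have degree $r\geq2$, and let $T$ be a finite set of places of $L$. Let $\alpha\in L$ be non-preperiodic and let $\beta\in L$ be non-exceptional. Then the number of $Q\in\Orb_\psi(\alpha)$ with
\[\sum_{w\in T}n_w\log^+|Q-\beta|_w^{-1}\geq\tfrac12h(Q-\beta)\]
is at most $4^{\#T}C'+\log_r^+\big((h(\psi)+\hh_\psi(\beta))/\hh_\psi(\alpha)\big)$, where $C'$ depends only on $r$ and $[L:\QQ]$.
\end{thm}

\section{Local estimates for determinants}

Throughout this section $m=r^n$ with $n\geq1$, and $V$ is the $m$-dimensional space of binary forms of degree $m-1$ over $\Omega$. For $f\in V$, put
\[|f|_\varphi(x)=|f(X)|\,e^{-(m-1)\Gamma_\varphi(X)},\qquad \|f\|_\varphi=\sup_{x\in\Pone(\Omega)}|f|_\varphi(x).\]
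Let $\varphi,\psi$ have degree $r$, and let $(x_i,y_i)$, for $1\leq i\leq m^2$, be points of $\Pone\times\Pone$ with lifts $(X^{(i)},Y^{(i)})$. Let $\Delta$ be the determinant obtained by evaluating the $m^2$ monomials of bidegree $(m-1,m-1)$ at these lifts, and put
\begin{equation}\label{defE}
E=\log|\Delta|-(m-1)\sum_i\big(\Gamma_\varphi(X^{(i)})+\Gamma_\psi(Y^{(i)})\big).
\end{equation}
This does not depend on the lifts. By Lemma \ref{standard}(b), it is also unchanged if we conjugate either map by $\SL_2(\Omega)$ and move the points accordingly.

The general upper bound for $E$ is a variant of the estimates in \cite{BR,Bak}.

\begin{lem}\label{basis}
The space $V$ has a basis $(B_a)$, of determinant $\pm1$ with respect to the monomials, such that $\log\|B_a\|_\varphi\leq CR(\varphi)\log m$. Consequently
\[E\leq C\,(R(\varphi)+R(\psi))\,m^2\log m.\]
\end{lem}

\begin{proof}
For $0\leq a<m$ with base $r$ digits $a_0,\dots,a_{n-1}$, put
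\[B_a=\prod_{j=0}^{n-1}(F_0^j)^{a_j}(F_1^j)^{r-1-a_j}.\]
Whenever $\Res(F)\neq0$, every form of degree at least $2r-1$ lies in the ideal $(F_0,F_1)$. Hence the forms of degree $rt-1$ are spanned by the products $f_1\cdot(f_2\circ F)$ with $\deg f_1=r-1$ and $\deg f_2=t-1$. By induction on $n$, the $B_a$ span $V$.

Their determinant is thus a universal polynomial in the coefficients of $F$ with no zeros off the irreducible hypersurface $\Res=0$. So it is a constant times a power of $\Res(F)$. Taking $F=(X_0^r,X_1^r)$ shows that the constant is $\pm1$.

Since $(r-1)\sum_{j<n}r^j=m-1$, Lemma \ref{standard}(a) gives $\log\|B_a\|_\varphi\leq n(r-1)C_0R(\varphi)$. To bound $E$, compute $\Delta$ in the tensor product of the bases attached to $\varphi$ and $\psi$, and expand. Over $\CC$ the number of terms contributes $\log (m^2)!\leq2m^2\log m$, which is absorbed because $R\geq1$.
\end{proof}

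For the rest of the section, $\Omega=\Qbar_p$. We need a coordinate adapted to $\varphi$, in the spirit of Rumely's minimal resultant locus \cite{Rum}. Call $\varphi$ \emph{$\eta$-balanced} if
\[\sup_{\|X\|=1}\Gamma_\varphi(AX)\geq\sup_{\|X\|=1}\Gamma_\varphi(X)-\eta\qquad\text{for all }A\in\SL_2(\Omega).\]
Because $\|A\|\geq1$, the left side is bounded below independently of $A$. So for each $\eta>0$, every map has an $\eta$-balanced $\SL_2(\Omega)$-conjugate.

The next lemma says that if a balanced map still has bad reduction, then $\Pone$ splits into two pieces, on each of which many forms are exponentially small. Put $\kappa=1/(5r(r+1))$.

\begin{lem}\label{split}
There are constants $\beta>0$ and $m_0$ with the following property. Suppose that $R=R(\varphi)>0$, that $\varphi$ is $(\kappa R/6)$-balanced, and that $m\geq m_0$. Then there are sets $U_1,U_2$ covering $\Pone(\Omega)$, and subspaces $W_1,W_2\subseteq V$ of dimension at least $\beta m$, such that for $j=1,2$,
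\[|f|_\varphi(x)\leq e^{-\beta\kappa mR/4}\,\|f\|_\varphi\qquad\text{for all }f\in W_j,\ x\in U_j.\]
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_\varphi$. We first show that the oscillation $\omega$ of $\Gamma$ on the sphere $\|X\|=1$ is at least $5\kappa R$. Rescale $F$ to a lift $G$ with $\|G\|=1$, so that $|\Res G|=e^{-R}$. Say $\|G_0\|=1$. If $\alpha_1,\dots,\alpha_r$ are vectors of norm one representing the roots of $G_0$, then $|\Res G|=\prod|G_1(\alpha_i)|$. So $\|G(\alpha_i)\|\leq e^{-R/r}$ for some $i$, while $\|G(X)\|=1$ for some other $X$ of norm one. Now $\log\|F(X)\|=r\Gamma(X)-\Gamma(X')$, where $X'$ is a vector of norm one proportional to $F(X)$. Hence $R/r\leq(r+1)\omega$, as claimed.

Conjugation by $\SL_2(\OO)$ preserves the hypotheses, so we may assume
\begin{equation}\label{dip}
\Gamma(0,1)\leq\sup_{\|X\|=1}\Gamma(X)-4\kappa R.
\end{equation}

For a polynomial $q=\sum q_iz^i$, let $|q|_t=\max|q_i|e^{it}$. This norm is multiplicative. For $t\in\log|\Omega^\times|$, a group that contains every rational multiple of $R$, it is the maximum of $|q(z)|$ on the disc $|z|\leq e^t$. Put
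\[u(t)=\log\max\big\{|F_0^n(z,1)|_t,\ |F_1^n(z,1)|_t\big\},\qquad \gamma(t)=\sup_{|z|\leq e^t}\Gamma(z,1).\]
The function $u$ is convex and piecewise linear, with slopes in $[0,m]$. By Lemma \ref{standard}(a),
\begin{equation}\label{ugamma}
|u(t)-m\gamma(t)|\leq C_0R\qquad(t\in\log|\Omega^\times|).
\end{equation}

We need two estimates for $\gamma$. If $A=\operatorname{diag}(a,a^{-1})$ with $|a|^2=e^t$, then $\log\|F^n\circ A\|=u(t)-mt/2$. Dividing by $m$ and letting $n\to\infty$ gives $\sup_{\|X\|=1}\Gamma(AX)=\gamma(t)-t/2$. In particular, the supremum in \eqref{dip} is $\gamma(0)$. Since $\varphi$ is $(\kappa R/6)$-balanced, we get
\begin{equation}\label{upper}
\gamma(-\kappa R)\geq\gamma(0)-\tfrac23\kappa R.
\end{equation}
Next fix $j$, depending only on $r$, with $C_0r^{-j}\leq\kappa/2$. By Lemma \ref{standard}(a), we have $\|F^j\|\leq e^{C_1R}\|F^j(0,1)\|$ for some integer constant $C_1\geq1$. Hence $\|F^j(z,1)\|\leq\|F^j(0,1)\|$ when $|z|\leq e^{-C_1R}$. For such $z$, Lemma \ref{standard}(a) gives $\Gamma(z,1)\leq\Gamma(0,1)+\kappa R$. Together with \eqref{dip}, this shows
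\begin{equation}\label{lower}
\gamma(-C_1R)\leq\gamma(0)-3\kappa R.
\end{equation}

We have $u(-2\kappa R)\geq u(0)-2\kappa mR$. So by \eqref{ugamma} and \eqref{lower}, the chord of $u$ over $[-C_1R,-2\kappa R]$ has slope at least $(\kappa m-2C_0)/C_1$. By \eqref{ugamma} and \eqref{upper}, the chord over $[-\kappa R,0]$ has slope at most $2m/3+2C_0/\kappa$. Put $\beta=\kappa/(4C_1)$ and $b=\lceil\beta m\rceil$. For $m$ larger than a constant, convexity gives the following bounds on one-sided derivatives:
\begin{equation}\label{slopes}
u'_-(-2\kappa R)\geq2b,\qquad u'_+(-\kappa R)\leq m-2b.
\end{equation}

Let $U_1=\{|z|\leq e^{-3\kappa R/2}\}$ and $t=-\kappa R$. Choose $q\in\{F^n_0(z,1),F^n_1(z,1)\}$ with $\log|q|_t=u(t)$. Write $q=q_1q_2$, where $q_1$ has all its zeros in the disc $|z|\leq e^t$ and $q_2$ has none there. Then $|q_2(z)|=|q_2|_t$ on this disc. By the theory of Newton polygons, $\deg q_1$ is the right derivative of $t'\mapsto\log|q|_{t'}$ at $t$. This function lies below $u$ and touches it at $t$, so $\deg q_1\leq m-2b$ by \eqref{slopes}.

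Let $W_1$ be the space of $f\in V$ for which $f(z,1)$ is divisible by $z^bq_1$. Its dimension is at least $b$. For $f\in W_1$ and $z\in U_1$, bounding the quotient $f(z,1)/(z^bq_1)$ by its norm $|\cdot|_t$ gives
\[|f(z,1)|\leq e^{-b\kappa R/2}\,|f(\cdot,1)|_t\,\frac{|q_1(z)|}{|q_1|_t}=e^{-b\kappa R/2}\,|f(\cdot,1)|_t\,\frac{|q(z)|}{|q|_t}.\]
Here we have
\[|f(\cdot,1)|_t\leq\|f\|_\varphi\, e^{(m-1)\gamma(t)},\qquad |q(z)|\leq e^{m\Gamma(z,1)+C_0R},\qquad |q|_t\geq e^{m\gamma(t)-C_0R}.\]
Since $\Gamma(z,1)\leq\gamma(t)$, it follows that $|f|_\varphi(z)\leq e^{-b\kappa R/2+2C_0R}\|f\|_\varphi$. This is the required bound once $m$ is large.

Finally, let $U_2=\{|1/z|\leq e^{3\kappa R/2}\}$. Exchanging the two homogeneous coordinates replaces $u(t)$ by $u(-t)+mt$. By \eqref{slopes}, this function has right derivative at most $m-2b$ at $t=2\kappa R$. The same construction, in the coordinate $1/z$ and with $t=2\kappa R$, produces $W_2$.
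\end{proof}

We can now prove the key local estimate. Note that it has no error term involving the reduction of $\varphi$.

\begin{prop}\label{gain}
There are constants $c_1>0$ and $m_1$ with the following property. Let $\tau\in\Gal(\Omega/\QQ_p)$ and $\iota>0$, and let $K\subset\Omega$ be a field with $|a-\tau a|\leq e^{-\iota}$ for all $a\in K\cap\OO$. If $m\geq m_1$, $\psi=\varphi^\tau$, $x_i\in\Pone(K)$ and $y_i=\tau x_i$, then
\[E\leq-c_1m^3\iota.\]
\end{prop}

\begin{proof}
We may assume the $x_i$ are distinct, since otherwise $\Delta=0$. Put $\theta=1/(200C_0)$. Conjugate $\varphi$ by some $A\in\SL_2(\Omega)$ so that it becomes $(\kappa\theta\iota/6)$-balanced, and conjugate $\psi$ by $\tau A$. We still have $\psi=\varphi^\tau$ and $y_i=\tau x_i$. The $x_i$ need no longer be $K$-rational, but their cross-ratios are. Choose lifts with $\|X^{(i)}\|=1$ and $Y^{(i)}=\tau X^{(i)}$. As $\tau$ is an isometry, $\Gamma_\psi(\tau X)=\Gamma_\varphi(X)$. Write $R=R(\varphi)$.

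First, suppose that $R\geq\theta\iota$. Then Lemma \ref{split} applies. Let $\Lambda$ be the $\OO$-span of the basis in Lemma \ref{basis}, so that $\log\|f\|_\varphi\leq CR\log m$ for all $f\in\Lambda$. For any subspace $W\subseteq V$, the module $\Lambda/(\Lambda\cap W)$ is finitely generated and torsion-free over a valuation ring, and hence free. So $\Lambda$ has bases $(f_a)$ and $(f'_{a'})$ containing at least $\beta m$ elements of $W_1$ and of $W_2$, respectively.

The forms $f_a(X)\cdot(\tau f'_{a'})(Y)$ have unit determinant with respect to the monomials, so we may use them to compute $|\Delta|$. After the normalization in \eqref{defE}, the entries of the matrix have absolute value
\[|f_a|_\varphi(x_i)\,|f'_{a'}|_\varphi(x_i).\]
If $f_a\in W_1$ and $f'_{a'}\in W_2$, then for every $i$ one of these two factors is small, because $x_i\in U_1\cup U_2$. Therefore
\[E\leq CRm^2\log m-(\beta m)^2\cdot\beta\kappa mR/4.\]
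For large $m$ this is at most $-\beta^3\kappa m^3R/8\leq-\beta^3\kappa\theta m^3\iota/8$.

Now suppose that $R<\theta\iota$. Consider the $m^2\times4$ matrix over $\OO$ with rows $X^{(i)}\otimes\tau X^{(i)}$. Take any four rows, label them $1,\dots,4$, and put
\[a=(X^{(1)}\wedge X^{(2)})(X^{(3)}\wedge X^{(4)}),\qquad a'=(X^{(1)}\wedge X^{(3)})(X^{(2)}\wedge X^{(4)}).\]
The corresponding minor equals $\pm(a\,\tau a'-a'\,\tau a)$. Indeed, regard $\tau X^{(i)}$ as independent variables. Both sides are then multilinear and $\SL_2\times\SL_2$-invariant, so it is enough to check the identity when the points are $(\infty,\infty)$, $(0,0)$, $(1,1)$, $(x,y)$. There both sides are $\pm(x-y)$.

One of $a/a'$ and $a'/a$ lies in $K\cap\OO$, and $|a|,|a'|\leq1$. So every $4\times4$ minor has absolute value at most $e^{-\iota}$. By the Smith normal form, there is a form $\ell$ of bidegree $(1,1)$ with
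\[\|\ell\|=1\quad\text{and}\quad|\ell(X^{(i)},\tau X^{(i)})|\leq e^{-\iota/4}\quad\text{for all }i.\]
Let $b=\lfloor m/2\rfloor$. By Gauss's lemma, the integral multiples of $\ell^b$ form a direct summand of rank $(m-b)^2$ in the module of integral forms of bidegree $(m-1,m-1)$. Computing $\Delta$ in an adapted basis gives
\[\log|\Delta|\leq-b(m-b)^2\iota/4\leq-m^3\iota/48.\]
Since $|\Gamma_\varphi(X^{(i)})|\leq C_0R$, we conclude that $E\leq-m^3\iota/48+2C_0m^3R\leq-m^3\iota/100$.
\end{proof}

\section{Upper bounds for orbits of small height}

In this section $K$, $\varphi$, $H$ and $\Theta$ are as in Theorem \ref{main}.

\begin{prop}\label{curve}
Let $\sigma$ be an embedding of $K$ with $I(\sigma)\geq H/\Theta$. Then for some $m\leq C\Theta\log\Theta$, there is a nonzero form of bidegree $(m-1,m-1)$ that vanishes at $(x,\sigma x)$ for all $x\in\Pone(K)$ with $\hh_\varphi(x)\leq c_1H/(5\Theta)$.
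\end{prop}

\begin{proof}
Let $\varphi_0$ be a conjugate of $\varphi$ with $h(\varphi_0)\leq H$. Let $L\supseteq K$ be a Galois extension of $\QQ$ over which the conjugacy is defined, and extend $\sigma$ to $L$.

Let $m\geq m_1$ be a power of $r$ for which no such form exists. Then the evaluation maps at the pairs $(x,\sigma x)$ span the dual of the space of forms. So we can choose $m^2$ of these pairs with $\Delta\neq0$. Let $E_w$ be the quantity \eqref{defE} at the place $w$, for the maps $\varphi$ and $\varphi^\sigma$. Since $\hh_{\varphi^\sigma}(\sigma x)=\hh_\varphi(x)$, the product formula and Lemma \ref{standard}(c) give
\[\sum_wn_wE_w=-2(m-1)\sum_i\hh_\varphi(x_i)\geq-\frac{2c_1m^3H}{5\Theta}.\]
At the finite places with $\iota_w(\sigma)>0$, apply Proposition \ref{gain}. At all other places, conjugate the two maps to $\varphi_0$ and $\varphi_0^\sigma$, and apply Lemma \ref{basis}. By Lemma \ref{standard}(c),
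\[\sum_wn_wE_w\leq CHm^2\log m-c_1m^3I(\sigma)\leq CHm^2\log m-\frac{c_1m^3H}{\Theta}.\]
Comparing the two estimates gives $m/\log m\leq C\Theta$. The least power $m\geq m_1$ of $r$ that violates this inequality is $O(\Theta\log\Theta)$, and it has the required property.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{main})]
Let $k=k(\varphi,P)$ in part (a) and $k=k(\varphi)$ in part (b). By \eqref{large} and Lemma \ref{different}, applied to $kK_0$, there is a $K_0$-embedding $\sigma$ of $K$ that is not the identity on $k$ and has $I(\sigma)\geq H/\Theta$. Put $t=c_1H/(5\Theta)$ and $\Phi=\varphi\times\varphi^\sigma$. Let $\mathcal{C}$ be the zero set of the form in Proposition \ref{curve}. It has fewer than $2m$ irreducible components.

Let $\mathcal{C}'$ be the union of those components that $\Phi$ does not map into $\mathcal{C}$. The curves $\mathcal{C}'$ and $\Phi^{-1}(\mathcal{C})$ have no common component, so they meet in at most $2rm^2$ points. Let $Z$ be the set of $x\in\Pone(K)$ such that $(x,\sigma x)$ lies either in this intersection or on a horizontal or vertical component of $\mathcal{C}$. Each such component contains at most one pair $(x,\sigma x)$, so $\#Z\leq3rm^2$.

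We claim that if $x\in\Pone(K)$ satisfies $\hh_\varphi(\varphi^{2m}(x))\leq t$, and none of $x,\varphi(x),\dots,\varphi^{2m-1}(x)$ lies in $Z$, then $(x,\sigma x)$ lies on a relation between $\varphi$ and $\varphi^\sigma$. To see this, note that the points
\[\Phi^j(x,\sigma x)=(\varphi^j(x),\sigma\varphi^j(x)),\qquad0\leq j\leq2m,\]
all lie on $\mathcal{C}$. Let $Y$ be a component of $\mathcal{C}$ through $(x,\sigma x)$. As $x\notin Z$, it is neither horizontal nor vertical, and it is not contained in $\mathcal{C}'$. So $\Phi(Y)$ is again a component of $\mathcal{C}$. Repeating the argument shows that $Y,\Phi(Y),\dots,\Phi^{2m}(Y)$ are all components. Two of them must coincide, which proves the claim.

For (a), the choice of $\sigma$ ensures that no relation contains $(P,\sigma P)$. No relation contains an iterate $\Phi^j(P,\sigma P)$ either, because every component of the preimage of a relation under $\Phi^j$ is a relation. The distinct orbit points of height at most $t$ form an initial segment of the orbit. By the claim, any $2m+1$ consecutive points of this segment include a point of $Z$. So the segment has at most $(2m+1)(3rm^2+1)$ points. Since $\hh_\varphi\circ\varphi=r\hh_\varphi$, only $O(\log\Theta)$ further orbit points have height at most $H$. As $m\leq C\Theta\log\Theta$, this proves the bound in (a).

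If $P$ is not preperiodic and exactly $\ell$ orbit points have height at most $H$, then $r^\ell\hh_\varphi(P)>H$. This gives the last assertion of (a).

For (b), there is no relation at all between $\varphi$ and $\varphi^\sigma$. By the claim, every preperiodic point of $\Pone(K)$ reaches $Z$ in fewer than $2m$ steps. So there are at most $3rm^2\cdot r^{2m}$ of them.
\end{proof}

\section{Number of integral points in orbits}

The next proposition has no hypothesis on discriminants. It shows that for minimal maps, points of small canonical height are the only obstacle to a uniform bound.

\begin{prop}\label{reduction}
Let $\varphi$, $S$ and $H$ be as in Theorem \ref{integral}, and let $[K(P):\QQ]\leq d$. Then the number of $Q\in\Orb_\varphi(P)\cap\OS$ with $\hh_\varphi(Q)>H$ is bounded in terms of $r$, $d$ and $s$.
\end{prop}

\begin{proof}
We may assume that $P$ is not preperiodic. Let $L=K(P)$, let $T$ be the set of places of $L$ above $S$, and put $s'=\#T\leq ds$. Choose $\mu\in\PGL_2(K)$ such that $\psi=\mu^{-1}\varphi\mu$ has height at most $H$, and put $A=\mu^{-1}(\infty)$. After composing $\mu$ with $1/z$ if necessary, we have $A\neq\infty$. The point $A$ is not exceptional for $\psi$, because $\varphi^2$ is not a polynomial. Note that we have no bound on its height.

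Write $\hh=\hh_\psi$ and $g_w=g_{\psi,w}$, and let $\mathcal{I}=\mu^{-1}(\Orb_\varphi(P)\cap\OS)$. By Lemma \ref{standard}, we have $|\hh-h|\leq CH$ and
\begin{equation}\label{chordal}
g_w(x,y)=\log\frac{\|X\|_w\|Y\|_w}{|X\wedge Y|_w}+O(R_w(\psi)).
\end{equation}
Let $Q\in\mathcal{I}$ and $w\notin T$. Since $|\mu(Q)|_w\leq1$, Lemma \ref{standard} and minimality give
\[g_w(Q,A)=g_{\varphi,w}(\mu(Q),\infty)\leq2C_0R_w(\varphi)\leq2C_0R_w(\psi).\]
It follows from Lemma \ref{standard}(c) that
\begin{equation}\label{near}
\sum_{w\in T}n_wg_w(Q,A)\geq\hh(Q)+\hh(A)-CH\qquad(Q\in\mathcal{I}).
\end{equation}
Let $C_2\geq3$ be a sufficiently large constant.

First, consider the $Q\in\mathcal{I}$ with $C_2H\leq\hh(Q)\leq\hh(A)/(4s')$. By \eqref{near}, each has a place $w\in T$ with $n_wg_w(Q,A)\geq\hh(A)/s'$. Suppose that two distinct such points $Q,Q'$ share the place $w$. By \eqref{chordal} and the triangle inequality,
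\[g_w(Q,Q')\geq\min\{g_w(Q,A),g_w(Q',A)\}-CR_w(\psi),\]
while $g_{w'}(Q,Q')\geq-CR_{w'}(\psi)$ at every other place $w'$. Summing over all places gives
\[\frac{\hh(A)}{2s'}\geq\hh(Q)+\hh(Q')\geq\frac{\hh(A)}{s'}-CH.\]
For large $C_2$ this contradicts $\hh(A)\geq4s'C_2H$. So this range contains at most $s'$ points of $\mathcal{I}$.

Next, consider the $Q\in\mathcal{I}$ with $\hh(Q)\geq C_2(\hh(A)+H)$. Points of this height are different from $\infty$. The main term of \eqref{chordal} at $(Q,A)$ is at most $\log^+|Q-A|_w^{-1}+2\log^+|A|_w$, plus $\log2$ if $w$ is archimedean. So \eqref{near} gives
\[\sum_{w\in T}n_w\log^+|Q-A|_w^{-1}\geq\hh(Q)-\hh(A)-CH\geq\tfrac12h(Q-A).\]
The last step uses $h(Q-A)\leq\hh(Q)+\hh(A)+CH$ and the size of $C_2$. Apply Theorem \ref{hs}, taking for $\alpha$ the first point of $\Orb_\psi(\mu^{-1}(P))$ with height at least $C_2(\hh(A)+H)$. The logarithmic term vanishes, so this range contains at most $4^{s'}C'$ points of $\mathcal{I}$.

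Every remaining point with $\hh(Q)>H$ has its height in one of the intervals
\[(H,\ C_2H)\qquad\text{and}\qquad\big[\max\{C_2H,\ \hh(A)/(4s')\},\ C_2(\hh(A)+H)\big).\]
In each of them the ratio of the endpoints is at most $C_2(4s'+1)$. Heights along the orbit form a geometric progression of ratio $r$, so each interval contains $O(\log2s')$ orbit points.
\end{proof}

\begin{proof}[(Proof of Theorem \ref{integral})]
The hypothesis gives $\delta(k(\varphi,P))\geq\epsilon H/d$. So Theorem \ref{main}(a) applies over the field $K(P)$, with $K_0=\QQ$ and $\Theta=\max\{2,d^2/\epsilon\}$. It bounds the number of orbit points of canonical height at most $H$. Proposition \ref{reduction} bounds the number of integral points among the rest.
\end{proof}

\section{Invariant fields and density}

The \emph{field of moduli} of $\varphi$ is the fixed field of the $\sigma$ for which $\varphi^\sigma$ is conjugate to $\varphi$. It always contains $k(\varphi)$, since the graph of a conjugacy is a relation. Known results on invariant curves often give equality.

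\begin{prop}\label{fields}
The field $k(\varphi)$ equals the field of moduli in each of the following cases.
\begin{enumerate}
\item[(a)] The map $\varphi$ lies in a certain dense Zariski open subset of the space of maps of degree $r$.
\item[(b)] We have $\varphi(z)=z^2+c$. The field is then $\QQ(c)$.
\item[(c)] The map $\varphi$ is the Latt\`es map induced by doubling on an elliptic curve $\mathcal{E}$, and $\mathcal{E}$ is not $\Qbar$-isogenous to a Galois conjugate with a different $j$-invariant. The field is then $\QQ(j(\mathcal{E}))$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Pakovich \cite{Pak} constructs a dense open set of maps of degree $r$ in which two maps admit a periodic curve, neither horizontal nor vertical, only if they are conjugate. The algebraic points outside this set lie in a proper closed subset defined over $\QQ$, which we remove. Then $\varphi$ and all the $\varphi^\sigma$ lie in Pakovich's set. Every relation has a periodic forward image, so the claim follows.

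(b) We may assume $c\notin\QQ$. On a relation, every point whose first coordinate is preperiodic has a finite orbit. So a relation contains infinitely many preperiodic points. By \cite[Theorem 1.4]{GNY}, if $c,c'\notin\{0,-2\}$ and a curve dominating both factors contains infinitely many preperiodic points of $(z^2+c)\times(z^2+c')$, then $c=c'$.

(c) Suppose there is a relation between $\varphi$ and $\varphi^\sigma$. Pull back the finitely many curves in its forward orbit to $\mathcal{E}\times\mathcal{E}^\sigma$. Doubling maps the resulting components to one another, so one of them is stable under some $[2^n]$ with $n\geq1$. That component has a self-map of degree $4^n$, so its geometric genus is at most one. It dominates both factors, so $\mathcal{E}$ and $\mathcal{E}^\sigma$ are isogenous. By hypothesis they are then isomorphic, and $\varphi^\sigma$ is conjugate to $\varphi$.
\end{proof}

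\begin{proof}[(Proof of Corollary \ref{quadratic})]
For the first assertion, use Proposition \ref{fields}(b) and Theorem \ref{main}(b) with $K_0=\QQ$, $K=\QQ(c)$, $H=\max\{1,h(c)\}$ and $\Theta=\max\{2,1/\epsilon\}$.

For the second, let $B\geq e$, and consider the numbers $c$ of degree $d$ with $h(c)\leq\log B$. Their count is asymptotic to a positive constant times $B^{d(d+1)}$ \cite{MV}. If \eqref{quadhyp} fails with $\epsilon=d^{-2}$, then $|\disc\QQ(c)|<B$. There are $O_d(B^{(d+2)/4})$ such fields \cite{Sch95}. Each contains $O_d(B^{2d})$ numbers with $h(c)\leq\log B$, uniformly in the field \cite{Sch93}. Since $2d+(d+2)/4<d(d+1)$ for $d\geq2$, the failures have density zero.
\end{proof}

\begin{rmk}
For explicit examples, take $d\geq2$, a squarefree integer $q\geq e^d$, an integer $1\leq b\leq q^{1/d}$, and $c=(1+q^{1/d})/b^2$. Then $q^{d-1}$ divides $\disc\QQ(c)$ and $\max\{1,h(c)\}\leq(4/d)\log q$, so \eqref{quadhyp} holds with $\epsilon=1/8$. One absolute constant therefore bounds the number of preperiodic points of $z^2+c$ in $\QQ(c)$ for all of these $c$, although neither the degree nor the number of bad primes is bounded.
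\end{rmk}

We end with a case of Lang's height conjecture for elliptic curves, in its form for the height of the $j$-invariant. In contrast with the theorem of Hindry and Silverman \cite{HiS}, the constant does not depend on the Szpiro ratio.

\begin{cor}
For each $\epsilon>0$ there is $c(\epsilon)>0$ with the following property. Let $\mathcal{E}/K$ be as in Proposition \ref{fields}(c), with $j$-invariant $j$, and suppose that $\delta(\QQ(j))\geq\epsilon[K:\QQ]\max\{1,h(j)\}$. Then every non-torsion point of $\mathcal{E}(K)$ has N\'eron--Tate height at least $c(\epsilon)\max\{1,h(j)\}$.
\end{cor}

\begin{proof}
The doubling map on $x$-coordinates is a map $\varphi\in K(z)$ of degree four. It is conjugate over $\Qbar$ to a map of height $O(\max\{1,h(j)\})$, and $\hh_\varphi\circ x$ is twice the N\'eron--Tate height. Now apply Theorem \ref{main}(a), using $k(\varphi,P)\supseteq k(\varphi)=\QQ(j)$.
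\end{proof}

\end{document}
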